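\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\coker{\mathrm{Coker}}
\def\Ker{\mathrm{Ker}\,}
\def\tr{\mathrm{tr}}
\def\HH{\mathrm{H}}
\def\fd{\mathrm{fd}\,}
\def\m{{\mathfrak m}}
\def\G{{\mathcal G}}
\def\C{{\mathcal C}}
\def\T{{\mathcal T}}
\def\X{{\mathcal X}}
\def\W{{\mathcal W}}
\def\U{{\mathbf U}}
\newcommand{\step}[1]{\par\vspace{8pt}\noindent(Step #1) \ }

\begin{document}

\title{Wildness of modules of G-dimension zero\\ over non-Gorenstein local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
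\maketitle

\begin{abstract}
Let $R$ be a commutative Noetherian local ring which is not Gorenstein and has a nonfree module of G-dimension zero.
With no further hypothesis on $R$, we prove that the category of modules of G-dimension zero is wild, and that so is each of its nontrivial thick subcategories.
In particular, both Brauer--Thrall statements hold for these modules: there are indecomposable ones of arbitrarily large size, and if the residue field is infinite, then infinitely many sizes are each attained by infinitely many of them.
When the cube of the maximal ideal is zero, we also construct families in which the number of generators is known exactly.
\end{abstract}

\section{Introduction}

Modules of G-dimension zero, also called totally reflexive modules, go back to Auslander and Bridger \cite{AB}.
Let $(R,\m,k)$ be a commutative Noetherian local ring and let $\G(R)$ be the category of such modules.
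Over a Gorenstein ring these are the maximal Cohen--Macaulay modules, and finite, tame and wild representation types all occur.
The purpose of this paper is to show that over any other local ring there are only two possibilities: \emph{either every module in $\G(R)$ is free, or $\G(R)$ is wild.}%
{\renewcommand{\thefootnote}{}\footnotetext{2020 {\it Mathematics Subject Classification}, Primary 13C14, 13D05, 16G50, 16G60.\par
{\it Key Words}, G-dimension, totally reflexive module, wild representation type, Brauer--Thrall conjectures.}}

Assume that $R$ is not Gorenstein and that $\G(R)$ contains a nonfree module.
Yoshino \cite[Theorem 5.1]{Y} constructed continuous families of indecomposable modules in $\G(R)$, with any number of generators, when $R$ is a graded algebra over an algebraically closed field which has $\m^3=(0)$ and admits a nontrivial deformation.
Christensen, Jorgensen, Rahmati, Striuli and Wiegand \cite{CJRSW} asked whether $\G(R)$ behaves in general as the Brauer--Thrall conjectures predict.
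They proved that it does if $\m^3=(0)$ and $R$ has an exact zero divisor, with $k$ algebraically closed for the second conjecture.
Celikbas, Gheibi and Takahashi \cite{CGT} and Gheibi and Takahashi \cite{GT} obtained such results for certain rings of dimension at least two, starting from an exact zero divisor or a quasi-Gorenstein ideal.
Other infinite families are found in \cite{Holm,T}, and Rangel Tracy \cite{RT} established wildness for the rings $k[X,Y_1,\dots,Y_i]/(X^2,(Y_1,\dots,Y_i)^2)$ with $i\geqq2$.
For an arbitrary $R$, the strongest result we know of is that of Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}: $\G(R)$ has infinitely many indecomposable objects up to isomorphism.
It gives no information on their sizes.

Our main result, Theorem \ref{main}, applies to every such $R$.
The ring need not be Artinian, Cohen--Macaulay or Henselian, and it need not contain a field or an exact zero divisor.
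The theorem provides a full subcategory of $\G(R)$ which is representation equivalent to the category of finite dimensional modules over a free algebra $k'\langle x,y\rangle$.
Here $k'$ is a finite extension of $k$, so $k'=k$ if $k$ is algebraically closed.
Apart from this extension, this is the notion of wildness used by Klingler and Levy \cite{KL} for rings that may not contain a field.
The equivalence changes sizes by at most a constant factor.
Hence both Brauer--Thrall statements follow, and the number of parameters grows at least quadratically with the number of generators (Corollary \ref{BT}).

In \S 2 we collect what we need about complete resolutions.
In \S 3 we attach morphisms between complete resolutions to elements of $\Ext_R(k,R)$, and we detect them by a trace.
The hypothesis that $R$ is not Gorenstein enters the proof of the main theorem only there, by supplying two independent elements of the same degree.
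In \S 4 we take mapping cones of these morphisms to prescribe functorial subspaces of $M/\m M$.
The main theorem and its consequences are proved in \S 5.
In this generality we do not determine the exact numbers of generators, nor do we obtain an exact functor into $\G(R)$.
In \S 6 we do both for algebras with $\m^3=(0)$ over an algebraically closed field, using neither a deformation nor an exact zero divisor.

\section{Preliminaries for complete resolutions}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring of dimension $d$.
For a finitely generated module $M$ we write $\nu(M)=\dim_kM/\m M$ and $M^*=\Hom_R(M,R)$.
The dual of a $k$-vector space $V$ is denoted by $V^\vee$.

\begin{definition}
A \emph{complete resolution} is an exact complex
$$X:\ \cdots\to X_1\to X_0\to X_{-1}\to\cdots$$
of finitely generated free modules such that $X^*$ is exact as well.
A module has \emph{G-dimension zero} if it is isomorphic to $\coker(X_1\to X_0)$ for such an $X$.
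\end{definition}

Let $\C$ be the homotopy category of complete resolutions.
It is triangulated, and we denote its shift by $\Sigma$.
The following facts are standard; see \cite{AB,AM,Bu} and \cite[\S2]{CJRSW}.

\begin{proposition}\label{standard}
\begin{itemize}
\item[$(1)$] $\G(R)$ is closed under direct summands and extensions.
\item[$(2)$] The functor $X\mapsto\coker(X_1\to X_0)$ is an equivalence from $\C$ to the quotient of $\G(R)$ by the maps factoring through free modules.
\item[$(3)$] A module in $\G(R)$ with no free summand has a complete resolution whose differentials have entries in $\m$. The minimal syzygy $\Omega$ permutes the isomorphism classes of nonfree indecomposable modules in $\G(R)$.
\end{itemize}
\end{proposition}

By (2), we may regard any functor on $\C$ as a functor on $\G(R)$ that vanishes on free modules.
A \emph{thick} subcategory of $\C$ is a full triangulated subcategory closed under direct summands.
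We call a full subcategory of $\G(R)$ thick if it consists of the modules whose complete resolutions lie in a given thick subcategory of $\C$.
For example, $\G(R)$ itself is thick.

For $X\in\C$ we put
$$HX=\HH_0(X\otimes_Rk).$$
This is a finite dimensional $k$-vector space, and $H$ takes exact triangles to exact sequences.
If $M\in\G(R)$ has no free summand, then $HM\cong M/\m M$ by (3).
The linear map $H(f)$ induced by a morphism $f$ will also be denoted by $f$.

Let $\T\subseteq\C$ be thick and let $X,A_1,\dots,A_p\in\T$.
Suppose that we are given submodules $\Theta_a\subseteq\Hom_\C(A_a,X)$, where $\Theta_a$ is generated by $n_a$ elements.
The generators define the first morphism of an exact triangle
\begin{equation}\label{cone}
\bigoplus_aA_a^{n_a}\longrightarrow X\overset{\iota}{\longrightarrow}Z\longrightarrow\bigoplus_a(\Sigma A_a)^{n_a}
\end{equation}
in $\T$.
We say that $\iota$ is obtained by \emph{killing} $\Theta_1,\dots,\Theta_p$.
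The long exact sequences of \eqref{cone} give the next lemma.

\begin{lemma}\label{kill}
A morphism $h:B\to X$ satisfies $\iota h=0$ if and only if it is a sum of composites $fg$ with $f\in\Theta_a$ and $g:B\to A_a$.
A morphism $h':X\to B$ factors through $\iota$ if and only if $h'\Theta_a=0$ for all $a$.
\end{lemma}

Finally, recall that $\Ext^d_R(k,R)$ is never zero.
Roberts \cite{Ro} proved that $R$ is Gorenstein if this space has dimension one.
We use his theorem in the following form.

\begin{theorem}[Roberts]\label{roberts}
If $R$ is not Gorenstein, then $\dim_k\Ext^d_R(k,R)\geqq2$.
\end{theorem}

\section{Morphisms detected by a trace}

In this section and the next, we assume that $R$ is not Gorenstein.
We fix a thick subcategory $\T$ of $\C$ and two linearly independent elements
$$s_0,\ s_1\in\Ext^d_R(k,R).$$
For objects and morphisms of $\C$, we abbreviate $\Sigma^{1-d}A$ to $A^\circ$ and $\Sigma^{1-d}g$ to $g^\circ$.

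For $A,X\in\C$, let $P(A,X)$ be the subcomplex of $\Hom_R(A,X)$ consisting of the maps which vanish on $A_a$ for all but finitely many $a$.
Thus $P(A,X)^n=\bigoplus_a\Hom_R(A_a,X_{a-n})$ is a free module, in general of infinite rank.
This is a two-sided analogue of the complex defining bounded cohomology in Avramov and Veliche \cite{AV}.
The relation of bounded cohomology to $\Ext_R(k,R)$ is studied there, and Ferraro \cite{F} has recently used it to obtain a criterion for the Gorenstein property.

\begin{lemma}\label{finite}
There is an isomorphism $\HH^d(P(A,X))\cong\Hom_\C(A^\circ,X)$ which is natural in $A$ and $X$.
\end{lemma}

\begin{proof}
Let $P^+$ (resp.\ $P^-$) be the subcomplex of $\Hom_R(A,X)$ of maps vanishing on $A_a$ for $a\ll0$ (resp.\ $a\gg0$).
There is an exact sequence of complexes
$$0\to P(A,X)\to P^+\oplus P^-\to\Hom_R(A,X)\to0 .$$
The complex $P^+$ is the directed union of the complexes $\Hom_R(A/A_{<a},X)$.
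These are exact, because $A/A_{<a}$ is a complex of free modules bounded on the right and $X$ is exact.
Likewise $P^-$ is the directed union of the complexes $\Hom_R(A,X_{\leqq a})\cong\Hom_R((X_{\leqq a})^*,A^*)$, which are exact because $A^*$ is exact.
Hence the connecting map from $\HH^{d-1}(\Hom_R(A,X))=\Hom_\C(A^\circ,X)$ to $\HH^d(P(A,X))$ is bijective.
\end{proof}

If $P$ is any complex of free modules, then $P\otimes_R-$ takes bounded exact complexes to exact complexes.
It therefore defines a functor on the bounded derived category.
Viewing $s_i$ as a morphism $k\to\Sigma^dR$ of that category, we get an $R$-linear map
$$(s_i)_*:\HH^0(P\otimes_Rk)\to\HH^d(P),$$
which is natural in $P$.
By the K\"unneth formula over $k$, we have
$$\HH^0(P(A,X)\otimes_Rk)=\bigoplus_a\Hom_k(\HH_a(A\otimes_R k),\HH_a(X\otimes_R k)).$$
Restricting $(s_i)_*$ to the summand with $a=0$ and using Lemma \ref{finite}, we obtain $R$-linear maps
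$$\theta_i:\Hom_k(HA,HX)\longrightarrow\Hom_\C(A^\circ,X)\qquad(i=0,1).$$
For morphisms $f:X\to X'$ and $g:A'\to A$, naturality gives
\begin{equation}\label{natural}
\theta_i(fug)=f\,\theta_i(u)\,g^\circ .
\end{equation}
Note that $u$ is an arbitrary linear map here. It need not be induced by a morphism.

\begin{definition}
A morphism $\psi:X\to A$ is \emph{traceable} if, for $u_0,u_1\in\Hom_k(HA,HX)$,
$$\theta_0(u_0)+\theta_1(u_1)=0\quad\text{implies}\quad\tr(u_0\psi)=\tr(u_1\psi)=0 .$$
\end{definition}

If $\psi$ is traceable, then so is $g\psi$ for any $g:A\to A'$.
Indeed, by \eqref{natural} we may apply the definition to $u_0g$ and $u_1g$.

Let $K=(0\to F_{d+1}\to\cdots\to F_0\to0)$ be the truncation of the minimal free resolution of $k$.
If $X\in\T$, then $K\otimes_RX\in\T$, since it is built from shifts of $X$ by finitely many mapping cones.
The inclusion $R=F_0\to K$ induces a morphism $\eta_X:X\to K\otimes_RX$.

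\begin{proposition}\label{eta}
The morphism $\eta_X$ is traceable, and $H(\eta_X)$ is injective.
\end{proposition}

\begin{proof}
The injectivity holds because $K\otimes_Rk$ has zero differential.

Define $\tau:P(X,X)\to R$ by $\tau(f)=\sum_a(-1)^a\tr(f|_{X_a})$ in degree $0$, and by zero in the other degrees.
The sum is finite and $\tau(\partial h+h\partial)=0$, so $\tau$ is a chain map.
Since $K$ is bounded and of finite rank, adjunction gives a chain map of complexes of free modules
$$t:P(K\otimes_RX,X)\cong\Hom_R(K,P(X,X))\longrightarrow\Hom_R(K,R)=K^*.$$
The space $\HH^0(K^*\otimes_R k)$ is spanned by the augmentation $\pi:K\to k$.
We have $\HH^d(K^*)=\Ext^d_R(k,R)$, and under this identification $(s_i)_*(\pi)=s_i$.

The map $t\otimes k$ sends a cocycle $f$ of degree $0$ to $(\tau\otimes k)(f\eta_X)\,\pi$.
As $f\eta_X$ has only finitely many nonzero components, its alternating trace can be computed on homology.
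Thus the class $u\in\Hom_k(H(K\otimes_RX),HX)$ is sent to $\tr(u\eta_X)\,\pi$.
By the naturality of $(s_i)_*$, the map $\HH^d(t)$ sends $\theta_0(u_0)+\theta_1(u_1)$ to
$$\tr(u_0\eta_X)\,s_0+\tr(u_1\eta_X)\,s_1 .$$
Since $s_0$ and $s_1$ are linearly independent, $\eta_X$ is traceable.
\end{proof}

For $w\in HX$ and $\chi\in(HA)^\vee$, we write $w\otimes\chi:HA\to HX$ for the map $v\mapsto\chi(v)w$.
Its composite with a linear map $f:HX\to HA$, in either order, has trace $\chi(fw)$.

From the two maps $\theta_0$ and $\theta_1$ we now produce any number of mutually independent objects.

\begin{proposition}\label{independent}
For any $X\in\T$ and any $m\geqq1$, there are objects $A_j\in\T$, traceable morphisms $\psi_j:X\to A_j$ and linear maps $\varphi_j:HA_j\to HX$ $(1\leqq j\leqq m)$ such that, as endomorphisms of $HX$,
\begin{equation}\label{orth}
\varphi_j\psi_j=1,\qquad \varphi_j\,g\,\psi_t=0\quad\text{for all } t\ne j\text{ and all morphisms }g:A_t\to A_j .
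\end{equation}
\end{proposition}

\begin{proof}
The case $m=1$ is Proposition \ref{eta}.
Since indices may be discarded, it is enough to prove the assertion for $2m$, assuming it for $m$ and for all objects.
Put $X'=K\otimes_RX$, and take $(A_j,\psi_j,\varphi_j)_{1\leqq j\leqq m}$ for $X'$.
The new indices will be the pairs $(i,j)$ with $i\in\{0,1\}$ and $1\leqq j\leqq m$.

By \eqref{natural}, the subspaces
$$D_{ij}(Z)=\{w\in HZ\mid\theta_i(w\otimes\xi\varphi_j)=0\ \text{ for all }\xi\in(HX')^\vee\}$$
form a subfunctor of $H$.
Let $\iota_{ij}:X'\to A_{ij}$ be obtained by killing the submodules $\theta_{i'}(\End_k(HX')\varphi_{j'})$ for all $(i',j')\ne(i,j)$.
Then
\begin{equation}\label{others}
\iota_{ij}(HX')\subseteq D_{i'j'}(A_{ij})\quad\text{for }(i',j')\ne(i,j).
\end{equation}

We claim that the map $HX'\to HA_{ij}/D_{ij}(A_{ij})$ is injective.
Let $v$ be in its kernel and let $\xi\in(HX')^\vee$.
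By Lemma \ref{kill} and \eqref{natural}, we can write
$$\theta_i(v\otimes\xi\varphi_j)=\sum_a\theta_{i_a}(u_a\varphi_{j_a}g_a)$$
with $(i_a,j_a)\ne(i,j)$, $u_a\in\End_k(HX')$ and $g_a:A_j\to A_{j_a}$.
Since $\psi_j$ is traceable, we get
$$\xi(v)=\xi(\varphi_j\psi_jv)=\sum_{a:\ i_a=i}\tr(u_a\varphi_{j_a}g_a\psi_j).$$
In each term on the right we have $j_a\ne j$, so the sum is zero by \eqref{orth}.
Hence $v=0$, as claimed.

Set $\psi_{ij}=\iota_{ij}\eta_X$, which is traceable.
By the claim, $H(\psi_{ij})$ has a linear left inverse $\varphi_{ij}$ which vanishes on $D_{ij}(A_{ij})$.
If $(i',j')\ne(i,j)$ and $g:A_{i'j'}\to A_{ij}$, then $g\psi_{i'j'}(HX)\subseteq D_{ij}(A_{ij})$ by \eqref{others} and the functoriality of $D_{ij}$.
Therefore $\varphi_{ij}g\psi_{i'j'}=0$.
\end{proof}

\section{Subfunctors with prescribed values}

Let $E$ be the $k$-algebra of natural endomorphisms of the functor $H$ on $\T$.
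Each $HX$ is an $E$-module, and each morphism of $\T$ induces an $E$-linear map.
The first lemma is a form of the known fact that, in a module of finite length over its endomorphism ring, the endo-submodules are definable by linear equations; compare \cite{CB}.
We include a proof for our setting.

\begin{lemma}\label{closed}
For $X\in\T$, every $E$-submodule of $HX$ is the kernel of $H(q)$ for some morphism $q:X\to X'$ of $\T$.
\end{lemma}

\begin{proof}
Call a subspace \emph{closed} if it is such a kernel.
Completing morphisms to triangles, we see that the closed subspaces are also exactly the images of the maps induced by morphisms $X''\to X$.
Hence finite intersections and sums of closed subspaces are closed, and so are their images and inverse images under morphisms.
Each $v\in HX$ thus lies in a smallest closed subspace $[v]$, and $g[v]=[gv]$ for every morphism $g$.
It suffices to show that $[v]=Ev$.
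The inclusion $Ev\subseteq[v]$ is clear.

Let $v'\in[v]$.
We may replace $\T$ by an equivalent small category.
Consider sets $\Gamma$ of pairs $(w,w')\in HZ\times HZ$, with $Z$ varying, such that
$$(w_1',\dots,w_p')\in[(w_1,\dots,w_p)]\subseteq H(Z_1\oplus\dots\oplus Z_p)$$
for every finite subset $\Gamma_0=\{(w_a,w_a')\}$ of $\Gamma$.
By Zorn's lemma there is a maximal such $\Gamma$ containing $(v,v')$.

Take any $Z$ and any $w\in HZ$.
For each finite $\Gamma_0\subseteq\Gamma$, the vectors $w'$ with $(w_1',\dots,w_p',w')\in[(w_1,\dots,w_p,w)]$ form an affine subspace of $HZ$.
It is nonempty and it decreases as $\Gamma_0$ grows; both facts follow from $g[v]=[gv]$ applied to projections.
As $HZ$ is finite dimensional, one $w'$ works for all $\Gamma_0$, and then $(w,w')\in\Gamma$ by maximality.

For pairs in $\Gamma$ and morphisms $g_a$, a relation $\sum g_aw_a=0$ implies $\sum g_aw_a'=0$.
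Therefore $w\mapsto w'$ is well defined, linear and natural.
It is an element of $E$ sending $v$ to $v'$.
\end{proof}

A matrix $c$ over $R$ of size $n'\times n$ defines a morphism $X^n\to X^{n'}$ for every $X$.
We denote all of these morphisms by $c$.

\begin{lemma}\label{cogenerate}
For each $X\in\T$ there is an $X'\in\T$ with the following property.
If $U\subseteq H(X^n)$ is an $E$-submodule, for any $n$, and if $v\in H(X^n)\setminus U$, then there is a morphism $\lambda:X^n\to X'$ with $\lambda U=0$ and $\lambda v\ne0$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_b$ be a basis of $(HX)^\vee$, and define a linear form on $H(X^b)$ by $\Xi(v_1,\dots,v_b)=\sum\xi_a(v_a)$.
By Lemma \ref{closed} there is a morphism $q:X^b\to X'$ with $\Ker H(q)=\{w\mid\Xi(Ew)=0\}$.
Given $U$ and $v$, choose a linear form $\xi$ with $\xi(U)=0$ and $\xi(v)\ne0$.
Then $\xi=\Xi c$ for some $b\times n$ matrix $c$ over $R$.
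The kernel of $H(qc)$ is $\{w\mid\xi(Ew)=0\}$, so we can take $\lambda=qc$.
\end{proof}

Fix $N\in\T$ and $m\geqq1$.
By a \emph{system} $\U=(n;U_0,\dots,U_m)$ we mean a positive integer $n$ together with $E$-submodules $U_j\subseteq H(N^n)$ such that $U_0\subseteq U_j$ for all $j$.
The next theorem says that one collection of subfunctors of $H$ realizes all systems.

\begin{theorem}\label{realize}
There are subfunctors $L_0,\dots,L_m$ of $H$ on $\T$, whose values are $E$-submodules, and there is a constant $C_0$, such that to each system $\U$ one can assign a morphism $\zeta_\U:N^n\to Z_\U$ of $\T$ satisfying the following conditions.
\begin{itemize}
\item[$(1)$] $\zeta_\U^{-1}(L_0(Z_\U))=U_0$, and $L_j(Z_\U)=\zeta_\U(U_j)+L_0(Z_\U)$ for all $j$. In particular $\zeta_\U$ induces isomorphisms $U_j/U_0\cong L_j(Z_\U)/L_0(Z_\U)$.
\item[$(2)$] If $\U'=(n';U_0',\dots,U'_m)$ is a system and $c$ is a matrix over $R$ with $cU_j\subseteq U_j'$ for all $j$, then there is a morphism $f:Z_\U\to Z_{\U'}$ with $f\zeta_\U=\zeta_{\U'}c$.
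\item[$(3)$] $\dim_kHZ_\U\leqq C_0\,n$.
\end{itemize}
\end{theorem}

\begin{proof}
We shall record the system by killing morphisms of the form $\theta_1(u)$.
Before doing so we kill morphisms of the form $\theta_0(u)$, and this will allow us to exclude the new vectors created by the recording.
Nothing in the first three steps depends on $\U$.

\step{1} We choose some auxiliary objects.

Put $N_1=K\otimes_RN$ and $\eta=\eta_N$.
We regard $HN$ as an $E$-submodule of $HN_1$ through $\eta$.
Let $N_2$ be the object given by Lemma \ref{cogenerate} for $X=N_1$.
Applying Proposition \ref{independent} to $N_2$, we take
$$\psi_j:N_2\to A_j,\qquad\varphi_j:HA_j\to HN_2\qquad(0\leqq j\leqq m)$$
satisfying \eqref{orth}.
Set $B=\bigoplus_j\Sigma A_j^\circ$ and $B_1=K\otimes_RB$.
Finally let $\alpha:N\to Y$ be obtained by killing $\theta_0(\Hom_k(HB_1,HN))$.

\step{2} There is a linear map $\varepsilon:HY\to HN_1$ such that $\varepsilon\alpha=\eta$ on $HN$, and such that $\tr(\varepsilon u)=0$ for every $u:HN_1\to HY$ with $\theta_1(u)=0$.

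In fact, suppose that $u':HN_1\to HN$ satisfies $\theta_1(\alpha u')=0$.
By Lemma \ref{kill} and \eqref{natural}, we have $\theta_1(u')=\theta_0(u'')$ for some $u'':HN_1\to HN$.
As $\eta$ is traceable, $\tr(\eta u')=0$.
Therefore $\alpha u'\mapsto\tr(\eta u')$ is a well defined linear form on a subspace of $\Hom_k(HN_1,HY)/\Ker\theta_1$.
Extend it to the whole space.
The extension has the form $u\mapsto\tr(\varepsilon u)$ for some $\varepsilon$.
Since $\tr(\varepsilon\alpha u')=\tr(\eta u')$ for all $u'$, we get $\varepsilon\alpha=\eta$.

We let $\alpha$ and $\varepsilon$ act componentwise on $N^n$ and $H(Y^n)$.
For any morphism $h:N_1^n\to A$ and any linear map $u:HA\to H(Y^n)$, we then have
\begin{equation}\label{eps}
\theta_1(u)=0\quad\Longrightarrow\quad\tr(h\varepsilon u)=0 .
\end{equation}
Indeed, the components satisfy $\theta_1(u_ah_a)=0$, and $\tr(h\varepsilon u)=\sum_a\tr(\varepsilon u_ah_a)$.

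\step{3} We define the subfunctors.

For $X\in\T$, consider the following linear conditions on $w\in HX$:
\begin{itemize}
\item[(a)] $\theta_0(w\otimes\chi)=0$ for all $\chi\in(HB_1)^\vee$;
\item[(b)] $\theta_1(ew\otimes\chi-w\otimes\chi e)=0$ for all $e\in E$ and $\chi\in(HA_0)^\vee$;
\item[(c$_j$)] $\theta_1(w\otimes\xi\varphi_j)=0$ for all $\xi\in(HN_2)^\vee$.
\end{itemize}
Each of them is preserved by morphisms, because of \eqref{natural}.
Let $L(X)$ be the largest $E$-submodule of $HX$ whose elements satisfy (a) and (b).
Let $L_j(X)$ be the largest $E$-submodule of $L(X)$ whose elements satisfy (c$_j$).
These are subfunctors of $H$.

\step{4} We construct $Z=Z_\U$ for a system $\U$.

Let $\Lambda_t$ be the set of morphisms $\lambda:N_1^n\to N_2$ with $\lambda U_t=0$.
By the choice of $N_2$,
\begin{equation}\label{cut}
U_t=\{v\in H(N_1^n)\mid\lambda v=0\ \text{ for all }\lambda\in\Lambda_t\}.
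\end{equation}
Let $Q_j$ be the space of linear maps $u:HA_j\to H(Y^n)$ such that
\begin{equation}\label{defQ}
\tr(g\psi_t\lambda\varepsilon u)=0\quad\text{for all }0\leqq t\leqq m,\ \lambda\in\Lambda_t\text{ and }g:A_t\to A_j .
\end{equation}
Let $\beta:Y^n\to Z$ be obtained by killing $\theta_1(Q_0),\dots,\theta_1(Q_m)$, where we use the images of $k$-bases of the $Q_j$ as generators.
Put $\zeta_\U=\beta\alpha$.
We claim that, for $u:HA_j\to H(Y^n)$,
\begin{equation}\label{key}
\theta_1(\beta u)=0\quad\Longleftrightarrow\quad u\in Q_j .
\end{equation}

The implication from right to left holds by construction.
If $\theta_1(\beta u)=0$, then Lemma \ref{kill} gives $\theta_1(u)=\sum_a\theta_1(u_ag_a)$ with $u_a\in Q_{j_a}$ and $g_a:A_j\to A_{j_a}$.
Each $u_ag_a$ lies in $Q_j$, because
$$\tr(g\psi_t\lambda\varepsilon u_ag_a)=\tr((g_ag)\psi_t\lambda\varepsilon u_a)=0.$$
The difference $u-\sum u_ag_a$ lies in $Q_j$ by \eqref{eps}.
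This proves \eqref{key}.

\step{5} Every $w\in HZ$ satisfying (a) belongs to $\beta H(Y^n)$.

Let $f:Z\to B$ be any morphism.
Then $fw$ satisfies (a).
Since $\eta_B$ is traceable, $\chi(\eta_Bfw)=0$ for all $\chi\in(HB_1)^\vee$.
Hence $fw=0$ by Proposition \ref{eta}.
Now the mapping cone of $\beta$ is a direct sum of copies of the summands $\Sigma A_j^\circ$ of $B$.
Thus $w$ is sent to zero in the value of $H$ on this cone, and the assertion follows by exactness.

\step{6} For $w\in H(Y^n)$ we have:
\begin{itemize}
\item[(i)] $\beta w$ satisfies (c$_j$) if and only if $\varepsilon w\in U_j$;
\item[(ii)] $\beta w$ satisfies (b) if and only if $\varepsilon ew-e\varepsilon w\in U_0$ for all $e\in E$.
\end{itemize}

By \eqref{key}, we only have to evaluate the traces in \eqref{defQ}.
For $u=w\otimes\xi\varphi_j$, the trace equals $\xi(\varphi_jg\psi_t\lambda\varepsilon w)$.
It vanishes for $t\ne j$ by \eqref{orth}, and it vanishes for $t=j$ if $\varepsilon w\in U_j$.
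Conversely, for $t=j$ and $g=1$ it equals $\xi(\lambda\varepsilon w)$.
If this is zero for all $\xi$ and $\lambda\in\Lambda_j$, then $\varepsilon w\in U_j$ by \eqref{cut}.
This proves (i).

For $u=ew\otimes\chi-w\otimes\chi e$ and $j=0$, the trace equals
$$\chi\bigl(g\psi_t\lambda(\varepsilon ew-e\varepsilon w)\bigr),$$
because $e$ commutes with the morphism $g\psi_t\lambda$.
It vanishes if $\varepsilon ew-e\varepsilon w\in U_0$, since $U_0\subseteq U_t$.
For the converse take $t=0$ and $g=1$, and use the injectivity of $H(\psi_0)$ together with \eqref{cut}.

\step{7} We prove (1).

If $\beta w=0$, then $\beta w$ satisfies (c$_0$), and so $\varepsilon w\in U_0$ by (i).
In view of Step 5, we can therefore define a linear map
$$\overline\varepsilon:L(Z)\to H(N_1^n)/U_0,\qquad\beta w\mapsto\varepsilon w+U_0 .$$
It is $E$-linear by (ii).
Hence $\overline\varepsilon^{\,-1}(U_j/U_0)$ is an $E$-submodule, and (i) shows that
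$$L_j(Z)=\overline\varepsilon^{\,-1}(U_j/U_0),\qquad L_0(Z)=\Ker\overline\varepsilon .$$
Let $v\in H(N^n)$.
The vector $\zeta_\U v$ satisfies (a) by the construction of $\alpha$.
It satisfies (b) by (ii), since $\varepsilon e\alpha v=ev=e\varepsilon\alpha v$.
Thus the $E$-submodule $\zeta_\U H(N^n)$ is contained in $L(Z)$, and $\overline\varepsilon(\zeta_\U v)=v+U_0$.
Both equalities in (1) follow.

\step{8} We prove (2) and (3).

Let $c$ be as in (2), and mark the data belonging to $\U'$ with a prime.
We have $\varepsilon c=c\varepsilon$, and $\lambda'c\in\Lambda_t$ for each $\lambda'\in\Lambda_t'$.
Hence $cQ_j\subseteq Q_j'$, and so $\beta'c\,\theta_1(Q_j)=0$.
By Lemma \ref{kill} there is a morphism $f$ with $f\beta=\beta'c$.
Since $c\alpha=\alpha c$, we get $f\zeta_\U=\zeta_{\U'}c$.

Finally, the triangle defining $Z$ gives
$$\dim_kHZ\leqq n\dim_kHY+\sum_j\dim_kQ_j\cdot\dim_kH(\Sigma A_j^\circ),$$
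and $\dim_kQ_j\leqq n\dim_kHY\cdot\dim_kHA_j$.
This yields (3).
\end{proof}

\section{Modules of G-dimension zero are wild}

For a field $k'$, we denote by $\fd k'\langle x,y\rangle$ the category of finite dimensional modules over the free associative $k'$-algebra on $x$ and $y$.
We can now prove our main theorem.

\begin{theorem}\label{main}
Let $(R,\m,k)$ be a non-Gorenstein local ring which has a nonfree module of G-dimension zero.
Let $\X$ be $\G(R)$, or more generally any thick subcategory of $\G(R)$ containing a nonfree module.
Then there are a finite field extension $k'$ of $k$, a constant $C$, a full additive subcategory $\W$ of $\X$ and an additive functor
$$\Phi:\W\longrightarrow\fd k'\langle x,y\rangle$$
satisfying the following conditions for all $M,M'\in\W$.
\begin{itemize}
\item[$(1)$] $\Phi$ is full, and every object of $\fd k'\langle x,y\rangle$ is isomorphic to a value of $\Phi$.
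\item[$(2)$] $M\cong M'$ if and only if $\Phi(M)\cong\Phi(M')$.
\item[$(3)$] $M$ is indecomposable if and only if $\Phi(M)$ is indecomposable.
\item[$(4)$] $\dim_{k'}\Phi(M)\leqq\nu(M)\leqq C\dim_{k'}\Phi(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\T\subseteq\C$ be the thick subcategory corresponding to $\X$, and let $E$ be as in \S 4.
Take a complete resolution $N$ of a nonfree module in $\X$.
Then $HN\ne0$, so $HN$ has a simple $E$-submodule $\sigma$.
The ring $\Delta=\End_E(\sigma)$ is a finite dimensional division algebra over $k$.
Let $k'$ be its center, let $\delta_1,\dots,\delta_p$ be a $k'$-basis of $\Delta$, and put $m=p+6$.

\step{1} Let $\mathcal S$ be the category of $E$-modules equipped with a sequence of $m-1$ submodules.
There is a fully faithful additive functor $S:\fd k'\langle x,y\rangle\to\mathcal S$.

We use the classical device of replacing operators by their graphs; compare \cite{Br}.
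For a module $V$, put $W=\sigma\otimes_{k'}V$.
Let $S(V)$ be the $E$-module $W\oplus W$ with the submodules $W\oplus0$, $0\oplus W$ and the graphs of the $p+3$ endomorphisms
$$1,\quad\delta_1\otimes1,\ \dots,\ \delta_p\otimes1,\quad1\otimes x,\quad1\otimes y .$$
A morphism $S(V)\to S(V')$ is the same as a map $f\oplus f$, where
$$f\in\Hom_E(W,W')=\Delta\otimes_{k'}\Hom_{k'}(V,V')$$
commutes with these endomorphisms.
As $k'$ is the center of $\Delta$, commuting with all the $\delta_a\otimes1$ means that $f=1\otimes h$.
The last two conditions then say that $h$ is $k'\langle x,y\rangle$-linear.

\step{2} There are an additive functor $\Psi:\T\to\mathcal S$ and objects $Z_V\in\T$ with $\Psi(Z_V)\cong S(V)$, for $V\neq0$, such that every morphism $\Psi(Z_V)\to\Psi(Z_{V'})$ is induced by a morphism $Z_V\to Z_{V'}$.

Apply Theorem \ref{realize} to $N$ and $m$.
Define $\Psi(X)$ to be $L_m(X)/(L_0(X)\cap L_m(X))$, equipped with the images of $L_j(X)\cap L_m(X)$ for $1\leqq j\leqq m-1$.

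Given $V$, put $n=2\dim_kV$.
A $k$-basis of $V\oplus V$ identifies $\sigma\otimes_k(V\oplus V)$ with the submodule $U_m=\sigma^n$ of $H(N^n)$.
Thus we have an $E$-linear surjection $U_m\to W\oplus W$.
Let $U_0$ be its kernel, and let $U_1,\dots,U_{m-1}$ be the inverse images of the submodules defining $S(V)$.
For this system $\U$ we set $Z_V=Z_\U$.
By Theorem \ref{realize}(1), $\zeta_\U$ induces an isomorphism $S(V)\cong\Psi(Z_V)$.

For a homomorphism $h:V\to V'$, lift the matrix of the $k$-linear map $h\oplus h$ to a matrix $c$ over $R$.
Then $cU_j\subseteq U_j'$ for all $j$.
Theorem \ref{realize}(2) gives a morphism $Z_V\to Z_{V'}$ inducing $S(h)$.
Since $S$ is full, Step 2 follows.

\step{3} We define $\W$ and $\Phi$, and verify the conditions.

Choose one $V$ from each isomorphism class of indecomposable objects in $\fd k'\langle x,y\rangle$.
Write the $R$-module resolved by $Z_V$ as a finite direct sum of indecomposable modules.
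This is possible since the module is Noetherian, and we do not need the decomposition to be unique.
The nonzero object $S(V)$ has no nontrivial idempotent endomorphism, so $\Psi$ vanishes on all the summands but one.
Call that summand $M_V$.
It is a nonfree indecomposable module in $\X$, and $\Psi$ turns its inclusion and its projection into isomorphisms.
Hence $\Psi(M_V)\cong S(V)$, and $\Psi$ is full on the modules $M_V$.

Let $\W$ consist of the modules isomorphic to finite direct sums of the $M_V$.
As $S$ is fully faithful, there is an additive functor $\Phi$ with $\Psi|_\W\cong S\Phi$.
It is full and satisfies $\Phi(M_V)\cong V$.
Now (1), (2) and (3) follow from the Krull--Schmidt theorem in $\fd k'\langle x,y\rangle$.

It is enough to check (4) for $M=M_V$.
We have $\nu(M_V)=\dim_kHM_V$, and $W\oplus W$ is a subquotient of $HM_V$.
Therefore
$$\dim_{k'}V\leqq\nu(M_V)\leqq\dim_kHZ_V\leqq2C_0[k':k]\dim_{k'}V$$
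by Theorem \ref{realize}(3).
\end{proof}

\begin{corollary}\label{BT}
Let $R$, $\X$ and $C$ be as in Theorem \ref{main}.
\begin{itemize}
\item[$(1)$] For $n\geqq1$ and $a\in k^{n(n-1)/2}$, there are pairwise non-isomorphic indecomposable modules $M(a,n)\in\X$ with $n\leqq\nu(M(a,n))\leqq Cn$.
\item[$(2)$] {\rm(Brauer--Thrall I)} The numbers of generators of the indecomposable modules in $\X$ are unbounded, and so are their multiplicities.
\item[$(3)$] {\rm(Brauer--Thrall II)} If $k$ is infinite, then for infinitely many integers $b$ there are at least $|k|$ non-isomorphic indecomposable modules in $\X$ minimally generated by $b$ elements. The same is true with ``of multiplicity $b$'' in place of ``minimally generated by $b$ elements''.
\end{itemize}
\end{corollary}

For an Artinian ring, the multiplicity is the length.

\begin{proof}
For $a=(a_{ij})_{1\leqq i<j\leqq n}$, let $V(a,n)$ have a $k'$-basis $v_1,\dots,v_n$ with $xv_n=0$, $yv_1=0$ and
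$$xv_i=v_{i+1},\qquad yv_{i+1}=v_i+\sum_{j>i}a_{ij}v_j\qquad(1\leqq i<n).$$
This module is indecomposable already over $k'[x]$, and the kernel of $y$ is $k'v_1$.
An isomorphism $V(a,n)\to V(a',n)$ therefore sends $v_1$ to a scalar multiple of $v_1$.
Since it commutes with $x$, it is given by a scalar matrix, and hence $a=a'$.
Theorem \ref{main} now gives (1).
The assertions on generators in (2) and (3) follow, since $\nu(M(a,n))$ takes only finitely many values for each $n$.

Let $e(-)$ be the multiplicity computed in dimension $d$, which is additive on short exact sequences.
For $M=M(a,n)$ we have $e(M)+e(\Omega M)=\nu(M)e(R)$.
So at least one of $M$ and $\Omega M$ has multiplicity between $ne(R)/2$ and $Cne(R)$.
By Proposition \ref{standard}(3), the modules $\Omega M(a,n)\in\X$ are again indecomposable and pairwise non-isomorphic.
If $k$ is infinite and $n\geqq2$, then the same choice and the same multiplicity occur for $|k|$ values of $a$.
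This proves the remaining assertions.
\end{proof}

The next corollary extends the Gorenstein criterion of \cite{CPST} from finite type to bounded and countable type.

\begin{corollary}
Let $R$ be any local ring having a nonfree module of G-dimension zero.
Then $R$ is Gorenstein in each of the following cases.
\begin{itemize}
\item[$(1)$] The indecomposable modules in $\G(R)$ have bounded numbers of generators, or bounded multiplicities.
\item[$(2)$] The field $k$ is uncountable, and $\G(R)$ has only countably many indecomposable objects up to isomorphism.
\end{itemize}
\end{corollary}

\begin{proof}
Otherwise we would contradict part (2) or part (3) of Corollary \ref{BT}.
\end{proof}

\begin{example}
Let $R$ be as in Theorem \ref{main}.
The modules in $\G(R)$ which are locally free on the punctured spectrum form a thick subcategory.
It contains a nonfree module.
In fact, if $HN\ne0$ and $K'$ is the Koszul complex on generators of $\m$, then $K'\otimes_RN$ is contractible at each nonmaximal prime, while $H(K'\otimes_RN)$ contains $HN$.
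Thus all the modules in Corollary \ref{BT} can be taken to be locally free on the punctured spectrum.
Similarly, if some nonfree module in $\G(R)$ has bounded Betti numbers, then they can all be taken to have bounded Betti numbers.
\end{example}

\section{Exact families over local rings with $\m^3=(0)$}

In this section $R$ is a non-Gorenstein local ring with $\m^3=(0)$ which has a nonfree module of G-dimension zero.
We assume that $R$ contains an algebraically closed coefficient field $k$.
Let $r\geqq2$ be the dimension of the socle of $R$.

We shall use the following results of Yoshino \cite[Proposition 2.4, Theorem 3.1]{Y}.
The ring $R$ is graded as $k\oplus R_1\oplus R_2$, with $\dim_kR_1=r+1$ and $R_2=\m^2\ne(0)$.
Each $M\in\G(R)$ with no free summand is graded as $M_0\oplus M_1$, with $M_1=\m M$ and $\dim_kM_1=r\,\nu(M)$.

A module over $k\langle x_1,\dots,x_p\rangle$ is called \emph{nilpotent} if it is annihilated by all sufficiently long monomials.

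\begin{theorem}\label{short}
Let $b$ be the least number of generators of a nonfree module in $\G(R)$, and put $p=1+(r-1)b^2\geqq2$.
There is an exact functor $V\mapsto M(V)$ from the finite dimensional nilpotent $k\langle x_1,\dots,x_p\rangle$-modules to $\G(R)$ which preserves indecomposability and non-isomorphism, and which satisfies $\nu(M(V))=b\dim_kV$.

In particular, for each $n\geqq2$ there is a family of pairwise non-isomorphic indecomposable modules of G-dimension zero, indexed by $\mathbb P^{p-1}(k)$, each having exactly $nb$ minimal generators.
\end{theorem}

The proof follows Ringel's method \cite{Ri} of forming iterated self-extensions of a module with only scalar endomorphisms.
That nonfree modules in $\G(R)$ have nonzero self-extensions in this setting was shown by Ringel and Zhang \cite{RZ}.

\begin{proof}
Take a nonfree $X\in\G(R)$ with $\nu(X)=b$.
It has no free summand, so $X=X_0\oplus X_1$ with $\dim_kX_0=b$ and $\dim_kX_1=rb$.

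\step{1} Every endomorphism of $X$ of degree $0$ is a scalar.

As $k$ is algebraically closed, it suffices to show that any such $f\ne0$ is surjective.
Homogeneous minimal generators of $X^*$ define a graded embedding $\iota:X\to F$ into a free module, with $F/X\in\G(R)$.
Every homomorphism $X\to R$ has its image in $\m$, so $F$ is generated in negative degrees.
The graded module $Z=\coker((f,\iota):X\to X\oplus F)$ is an extension of $F/X$ by $X$, and hence lies in $\G(R)$.

Write $Z=F'\oplus Z'$, where $F'$ is graded free and $Z'$ has no graded free summand.
Then all homomorphisms $Z'\to R$ have image in $\m$.
Since $Z'$ embeds in a free module, we get $\m^2Z'=0$.
If $G$ is a graded complement of $\m Z'$ in $Z'$, it follows that $Z'=\bigoplus_a(G_a\oplus R_1G_a)$ as an $R$-module.
Thus $Z$ is a direct sum of modules each generated in a single degree.

In particular, the submodule of $Z$ generated by the elements of negative degree is a direct summand.
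This submodule is the image of $F$, and the quotient by it is $X/f(X)$.
Hence $X/f(X)$ belongs to $\G(R)$.
It has fewer than $b$ generators, so it is free.
It is also annihilated by $\m^2\neq(0)$, so it is zero.

\step{2} We construct the functor.

The graded $R$-modules concentrated in degrees $0$ and $1$ are the same as the linear maps $\mu:R_1\otimes_kM_0\to M_1$.
They form the category $\mathcal A$ of representations of the quiver with two vertices and $r+1$ parallel arrows.
We have the usual exact sequence
$$0\to\End_{\mathcal A}(X)\to\End_k(X_0)\oplus\End_k(X_1)\to\Hom_k(R_1\otimes_k X_0,X_1)\to\Ext^1_{\mathcal A}(X,X)\to0 .$$
By Step 1, the last space has dimension $(r+1)rb^2-b^2-r^2b^2+1=p$.
Choose maps $\mu_1,\dots,\mu_p:R_1\otimes_k X_0\to X_1$ representing a basis of it, and let $\mu$ be the structure map of $X$.
Define $M(V)\in\mathcal A$ by $M(V)_i=X_i\otimes_kV$, with the structure map
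$$\mu\otimes1+\sum_{a=1}^p\mu_a\otimes x_a .$$
This functor is exact, and it sends the unique simple nilpotent module $k$ to $X$.
Hence $M(V)$ is an iterated extension of copies of $X$.
It therefore lies in $\G(R)$ and is generated in degree $0$, so that $\nu(M(V))=b\dim_kV$.

\step{3} We prove the remaining assertions.

The map $\Hom(V,V')\to\Hom_{\mathcal A}(M(V),M(V'))$ is bijective, and the corresponding map on $\Ext^1$ is injective.
For $V=V'=k$ this holds by Step 1 and the choice of the $\mu_a$.
The general case follows by induction on the dimensions, using the long exact sequences and the five lemma.

Every $R$-homomorphism $M(V)\to M(V')$ is the sum of one of degree $0$ and one of degree $1$, and two homomorphisms of degree $1$ compose to zero.
Thus $M(V)\cong M(V')$ implies $V\cong V'$.
Moreover $\End(V)$ is the quotient of $\End_R(M(V))$ by an ideal of square zero, so $M(V)$ is indecomposable whenever $V$ is.

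For the last assertion, let $x_a$ act on $k[t]/(t^n)$ as $c_at$, where $(c_1:\dots:c_p)\in\mathbb P^{p-1}(k)$.
This module is indecomposable, and the linear forms annihilating it determine the point.
\end{proof}

\begin{example}
In \cite[\S9]{CJRSW} there is a non-Gorenstein algebra with $\m^3=(0)$ which has a nonfree module of G-dimension zero but no exact zero divisor.
The Brauer--Thrall theorems of that paper do not apply to it.
By Theorem \ref{main} and Corollary \ref{BT}, its modules of G-dimension zero are nevertheless wild and satisfy both Brauer--Thrall statements.
\end{example}

\end{document}
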